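\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hcentering,hscale=0.73,vscale=0.79]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Combinatorial Types of Generic Orbit Polytopes}
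\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For which finite groups $G\leq\GL(d,\R)$ are all generic orbit polytopes combinatorially equivalent? The question goes back to Kozen and Onn, and we study it in the form posed by Friese and Ladisch. We prove that an irreducible group in dimension $d\neq4$ has this property if and only if it has index at most two in a reflection group. A primitive permutation group has it if and only if it is symmetric, alternating or cyclic. For arbitrary groups we obtain strong restrictions on the irreducible constituents, and we show that the face lattice, labelled by group elements, is generically constant only for representation polytopes. The proofs combine a description of the hypersurfaces of non-generic points with characteristic classes on Grassmannians.
\end{abstract}
\maketitle

\section{Introduction}

Let $V=\R^d$ and let $G\leq\GL(V)$ be finite. The \textbf{orbit polytope} of $v\in V$ is
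\[ P(G,v)=\conv\{gv\mid g\in G\}. \]
The point $v$ is \textbf{generating} if $P(G,v)$ has dimension $d$. We always assume that $d\geq1$ and that such points exist. Following Friese and Ladisch~\cite{FL16}, a generating point is \textbf{generic} if its stabilizer is trivial and its orbit has only those affine symmetries that occur for all generating points. Generic orbit polytopes have conjugate affine symmetry groups~\cite[Theorem~A]{FL16}, but their face lattices may differ. We say that $G$ has \textbf{constant type} if all its generic orbit polytopes are combinatorially equivalent.

Kozen asked whether the combinatorial type of a generic orbit is unique. Onn~\cite{Onn} showed that it is for the symmetric group, and gave a counterexample in general. Friese and Ladisch then asked which groups have constant type~\cite[Question~10.4]{FL16}. They point to two sources of examples. One is the class of finite reflection groups (see \cite[Theorem~14.1]{BB} and \cite[Proposition~3]{DE}, and \cite{BDS} for recent work on finer invariants). The other consists of the representations whose orbit polytopes are \emph{representation polytopes}, that is, convex hulls of matrix groups. The orbit polytopes of the alternating groups were studied by Cruickshank and Kelly~\cite{CK}. We are not aware of any earlier general necessary condition.

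In this paper we show that, in a wide range, reflection groups and representation polytopes account for all examples.

\subsection{Illustrating examples}
Every finite irreducible subgroup of $\GL(3,\R)$ has index at most two in a reflection group, and all of them have constant type. For instance, the rotation group of the cube produces combinatorial snub cubes. The faces do change when $v$ crosses a mirror of the cube, since a left-handed snub cube turns into a right-handed one. But the points of the mirror are not generic, because their orbits are also invariant under a reflection.

Now let $G=\Sym(6)\times\{\pm1\}$ act on the vectors in $\R^6$ with coordinate sum zero. If $\max v_i>-\min v_i$, the first coordinate is maximized on $Gv$ by permuted copies of $v$. If the inequality is reversed, it is maximized by permuted copies of $-v$. So the faces change along the wall $\max v_i=-\min v_i$. No symmetry accounts for this wall, and almost all of its points are generic. By Lemma~\ref{l:local} below, $G$ does not have constant type.

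The general argument follows this pattern. We show that walls must exist, and that the only walls a group of constant type can have are, apart from small cases, mirrors.

\subsection{Irreducible groups and permutation groups: results}

\begin{introthm}\label{t:A}
Let $G\leq\GL(d,\R)$ be finite and irreducible, with $d\neq4$. Then $G$ has constant type if and only if it is a subgroup of index at most two in a finite reflection group.
\end{introthm}

The ``if'' part also holds for $d=4$, but the ``only if'' part does not. The quaternion group of order $8$ acts freely on the $3$-sphere, and all its non-zero orbits span cross polytopes.

Onn's original setting is that of permutation groups. We let a transitive group $G\leq\Sym(\Omega)$ act on the vectors in $\R^\Omega$ with coordinate sum zero. For primitive groups the answer has no exceptions.

\begin{introthm}\label{t:B}
A primitive permutation group has constant type if and only if it is the symmetric group, the alternating group, or cyclic of prime order.
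\end{introthm}

\subsection{Arbitrary representations: results}
A \textbf{constituent} of $V$ is a simple $\R G$-module occurring in $V$. Its multiplicity in $V$ is at most its multiplicity in $\R G$. If equality holds, we call the constituent \textbf{ideal}, after \cite{FL16,FL18}. All constituents are ideal precisely when the full-dimensional orbit polytopes are affinely $G$-equivalent to representation polytopes \cite[Theorem~8.1 and Remark~8.3]{FL16}.

Each face of $P(G,v)$ determines the set of those $g\in G$ for which $gv$ lies in the face. Let $\F(v)$ be the family of these subsets of $G$.

\begin{introthm}\label{t:C}
The family $\F(v)$ is the same for all $v$ in a dense set of generating points if and only if every constituent of $V$ is ideal.
\end{introthm}

The \textbf{degree} of a constituent is the degree of the complex irreducible characters occurring in it. A non-ideal constituent has degree at least $2$, and if the degree is $2$, then its real dimension is $2$ or $4$. We write $W'$ for the commutator subgroup of $W$, and call a reflection group \emph{essential} if it fixes no non-zero vector.

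\begin{introthm}\label{t:D}
Let $G$ have constant type, and let $S$ be a non-ideal constituent of degree at least $3$. Then $S$ is absolutely irreducible, and its multiplicity is $1$ or $\dim S-1$. The image of $G$ in $\GL(S)$ normalizes an essential finite reflection group $W\leq\GL(S)$, and contains $W'$ if $\dim S\neq4$.
\end{introthm}

This settles the question for all representations of groups of odd order, and of all simple groups apart from the cyclic and alternating groups and two others (Corollary~\ref{c:simple}). When there are no ideal constituents, we can say more.

\begin{introthm}\label{t:E}
Suppose that $V$ has no ideal constituent and no constituent of dimension $2$ or $4$. If $G$ has constant type, then $V$ is multiplicity free and
\[ W'\leq G\leq W \]
for a finite reflection group $W\leq\GL(V)$ whose irreducible summands are the constituents of $V$.

Conversely, let $W$ be an essential finite reflection group whose irreducible factors have rank at least $3$. If $G\leq W$ contains a subgroup of index at most two of each factor, then $G$ has constant type.
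\end{introthm}

In the situation of the first paragraph, the two conditions coincide unless $W$ has a factor of type $B_n$.

Onn's notion of a generic point is narrower than the one in~\cite{FL16}. Theorem~\ref{t:C} and all our sufficient conditions hold for both notions. The necessary conditions in Theorems~\ref{t:A}, \ref{t:B}, \ref{t:D} and~\ref{t:E} are proved for the notion of~\cite{FL16} only.

\subsection{Outline}
Section~\ref{s:gen} shows that for a group of constant type, $\F(v)$ can change only at non-generic points. Section~\ref{s:nongeneric} describes the hypersurfaces of such points. In Section~\ref{s:top} we prove that $\F(v)$ does change, which gives Theorem~\ref{t:C}. These results are combined in Section~\ref{s:refl} to prove Theorem~\ref{t:D}. Section~\ref{s:suff} treats subgroups of reflection groups. Theorems~\ref{t:E} and~\ref{t:A} are proved in Section~\ref{s:class}, and Theorem~\ref{t:B} in Section~\ref{s:perm}. We end with some open questions.

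\section{Generalities}\label{s:gen}

Fix a $G$-invariant inner product on $V$. Since generating points exist, $G$ fixes no non-zero vector, and $0$ is an interior point of $P(G,v)$ for every generating point $v$ \cite[Lemma~2.1]{FL16}.

A permutation $\pi$ of the set $G$ is a \textbf{linear symmetry} of $v$ if some linear map sends $gv$ to $\pi(g)v$ for all $g$. It is a \textbf{generic symmetry} if it is a linear symmetry of every generating point. Thus a generating point is generic when its stabilizer is trivial and all its linear symmetries are generic. The generic points form an open dense set \cite[Theorem~4.3 and Corollary~4.5]{FL16}.

A vector $x\in V$ \textbf{exposes} the set of all $g\in G$ at which $\ip{x}{gv}$ is maximal. The family $\F(v)$ consists of these sets and the empty set. It is invariant under left multiplication, and as a poset it is the face lattice of $P(G,v)$.

Let $\F=\F(v_0)$ for a generating point $v_0$. For $\emptyset\neq F\in\F$ put $b_F=|F|^{-1}\sum_{g\in F}g\in\R G$. Let $\Delta(\F)\subseteq\R G$ be the union of the simplices
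\[ \conv\{b_{F_0},\dotsc,b_{F_k}\},\qquad \emptyset\neq F_0\subsetneq\dotsb\subsetneq F_k\neq G,\quad F_i\in\F. \]
The group $G$ acts on $\Delta(\F)$ by left multiplication.

\begin{lemma}\label{l:limit}
The map $p\mapsto pv_0$ is a $G$-equivariant homeomorphism from $\Delta(\F)$ to $\partial P(G,v_0)$. If a generating point $v$ is the limit of generating points $v_k$ with $\F(v_k)=\F$, then $p\mapsto pv$ maps $\Delta(\F)$ onto $\partial P(G,v)$.
\end{lemma}
\begin{proof}
The first map parametrizes a barycentric subdivision of the boundary. The polytopes $P(G,v_k)$ converge to $P(G,v)$, which has $0$ in its interior, so their boundaries converge too. The second assertion now follows from the first and the compactness of $\Delta(\F)$.
\end{proof}

\begin{lemma}\label{l:local}
If $G$ has constant type, then $v\mapsto\F(v)$ is locally constant on the set of generic points.
\end{lemma}
\begin{proof}
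Let generic points $v_k$ converge to a generic point $v$. There are only finitely many families of subsets of $G$, so it suffices to show that $\F(v)=\F$ whenever $\F(v_k)=\F$ for all $k$.

For $F\in\F$, let $\sigma(F)$ be the smallest member of $\F(v)$ containing $F$. The map $\sigma\colon\F\to\F(v)$ preserves inclusions and fixes $\emptyset$ and $G$. It is surjective. Indeed, take a point in the relative interior of a non-empty proper face of $P(G,v)$, and write it as $pv$ with $p\in\Delta(\F)$. The element $p$ is a convex combination of group elements whose support is a member $F$ of $\F$. So $\sigma(F)$ corresponds to the given face.

By hypothesis the two finite posets are isomorphic. Hence $\sigma$ is bijective, and counting comparable pairs shows that it is an isomorphism. Both families contain all singletons, because the stabilizers are trivial, and $\sigma$ fixes the singletons. Thus $\sigma(F)=F$ for all $F$.
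\end{proof}

\section{Non-generic points}\label{s:nongeneric}

Write $V=\bigoplus_i S_i^{m_i}$ with pairwise non-isomorphic constituents $S_i$. Each $S_i$ is a right vector space of dimension $n_i$ over its commuting algebra $\K_i\in\{\R,\C,\HH\}$. We have $1\leq m_i\leq n_i$, and $S_i$ is ideal when $m_i=n_i$. The degree of $S_i$ is $2n_i$ if $\K_i=\HH$, and $n_i$ otherwise.

Subspaces of $S_i$ and maps between them are understood to be $\K_i$-linear. We regard $\End(S_i)$ as a two-sided ideal of $\R G$. The involution $g^*=g^{-1}$ of $\R G$ restricts to taking adjoints, and the standard inner product of $\R G$ restricts to a positive multiple of the real trace form.

A generating point $v$ consists of $m_i$ independent vectors in $S_i$ for each $i$. Let $Y_i\subseteq S_i$ be their span. This defines a fibre bundle from the set of generating points onto the compact connected manifold
\[ X=\prod_i X_i,\qquad X_i=\Gr(m_i,S_i). \]
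We identify $(Y_i)\in X$ with the sum $f\in\R G$ of the orthogonal projections onto the $Y_i$. The annihilator of $v$ is $\R G(1-f)$. Therefore $\F(v)$, the stabilizer and the linear symmetries of $v$ depend only on $f$, and we may speak of generic points of $X$.

A permutation $\pi$ of $G$ extends to an orthogonal map of $\R G$. Put
\[ C_\pi=\{a\in\R G\mid \pi(ca)=\pi(c)a\text{ for all }c\in\R G\}. \]
This is a unital subalgebra closed under $*$. The permutation $\pi$ is a linear symmetry of $v$ if and only if it preserves $\R G(1-f)$, that is, if and only if $f\in C_\pi$ (compare \cite[Section~7]{FL16}). Set $X^\pi=X\cap C_\pi$.

Around a point $f\in X$ we use the chart
\[ M=(1-f)\R Gf=\bigoplus_i M_i,\qquad M_i=\Hom(Y_i,Y_i^\perp), \]
which sends $a\in M$ to the projection $f_a$ onto the graph of $a$.

\begin{lemma}\label{l:algebra}
\begin{enumerate}
\item[(i)] If $f\in X^\pi$, then $X^\pi$ corresponds in this chart to the subspace $M\cap C_\pi$, which is closed under $(a,b,c)\mapsto ab^*c$. In particular, the components of $X^\pi$ are closed submanifolds.
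\item[(ii)] The non-generic points of $X$ form the union of the sets $X^\pi\neq X$. All components of these sets have positive codimension.
\item[(iii)] If $S_i$ is non-ideal and $M_i\subseteq C_\pi$, then $\End(S_i)\subseteq C_\pi$, and $\pi(g)$ acts on $S_i$ as $\pi(1)g$ for all $g\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have
\[ f_a=(f+a)(1+a^*a)^{-1}(f+a^*),\qquad a=(1-f)f_af\,(1-f+ff_af)^{-1}. \]
So $f_a\in C_\pi$ if and only if $a\in C_\pi$.

(ii) Suppose that $hv=v$ with $h\neq1$. The transposition $(1\;h)$ is then a linear symmetry of $v$ which induces the identity of $V$. The representations of the group of generic symmetries at different generating points are similar \cite[Theorem~5.3]{FL16}. If the transposition were generic, $h$ would therefore fix every generating point, which is absurd. This gives the first assertion. The second holds because $X$ is connected.

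(iii) The spaces $M_i$ and $M_i^*$ generate $\End(S_i)$. If $e$ is the identity of $\End(S_i)$, then $\pi(g)e=\pi(ge)=\pi(1)ge$.
\end{proof}

Let $\overline G$ be the image of $G$ acting on the direct sum of the non-ideal $S_i$. A reflection of one of these $S_i$ will always be extended by the identity on the others.

\begin{prop}\label{p:walls}
Let $S=S_1$ be non-ideal of degree at least $3$, and write $X=X_1\times X'$, $m=m_1$, $n=n_1$. Let $Z$ be a component of codimension one of some $X^\pi$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $Z=X_1\times Z'$ for a closed hypersurface $Z'\subseteq X'$.
\item[(b)] $\K_1=\R$ and $m\in\{1,n-1\}$. Let $\ell$ denote the line $Y_1$ if $m=1$, and the line $Y_1^\perp$ otherwise. Then $Z$ is given by the condition $\ell\subseteq H$, where $H\subseteq S$ is the mirror of a reflection normalizing $\overline G$.
\end{enumerate}
\end{prop}
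\begin{proof}
Take $f\in Z$, write $C=C_\pi$, and let $\nu=\sum\nu_i$ be a normal vector of the hyperplane $M\cap C$ in $M$. If $\nu_1=0$, then $\End(S)\subseteq C$, and (a) follows. So let $\nu_1\neq0$. Write $Y=Y_1$, $\K=\K_1$ and $\kappa=\dim_\R\K$.

\emph{Step 1: the type of $S$.} For $a,b\in M\cap C$, left multiplication by $ab^*$ preserves $M$ and $M\cap C$, and so does its adjoint. The same holds for right multiplication by $a^*b$. Hence
\begin{equation}\label{e:nu}
ab^*\nu\in\R\nu\quad\text{and}\quad\nu a^*b\in\R\nu\qquad(a,b\in M\cap C).
\end{equation}
Suppose that $\kappa m\geq2$. For every $u\in Y^\perp$ there is then a non-zero $y\in Y$ such that $a=uy^*$ is orthogonal to $\nu$. By \eqref{e:nu}, $uu^*\nu_1\in\R\nu$. For a dense set of $u$ this product is non-zero, and then $\nu=\nu_1$ has image $u\K$. This forces $n-m=1$. Symmetrically, $\kappa(n-m)\geq2$ implies $\nu=\nu_1$ and $m=1$.

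If $\K\neq\R$, both conclusions apply and $n=2$. The assumption on the degree leaves $\K=\HH$. We may then identify $M_1$ with $\HH$ so that $\nu=1$ and $M_1\cap C$ consists of the pure quaternions. But $a=\mathbf i$, $b=\mathbf j$ violate \eqref{e:nu}. Thus $\K=\R$ and $n\geq3$, and we conclude that $\nu=\nu_1$ and $m\in\{1,n-1\}$.

\emph{Step 2: the shape of $Z$.} Now $\nu$ has rank one. So there is a hyperplane $H\supseteq\ell$ such that $M_1\cap C$, or its adjoint, equals $\Hom(\ell,H\cap\ell^\perp)$. Since $n\geq3$, this space and its adjoint generate $\End(H)$. Hence $\End(H)\subseteq C$. By Lemma~\ref{l:algebra}(iii), also $\End(S_j)\subseteq C$ for every non-ideal $S_j$ with $j\neq1$. Thus $X^\pi$ contains the closed connected hypersurface defined by $\ell\subseteq H$, and this hypersurface must be $Z$.

\emph{Step 3: the reflection.} Let $s$ be the reflection in $H$ and $h\in\End(S)$ the projection onto $H$. Composing $\pi$ with a left multiplication does not change $C$, so we may assume $\pi(1)=1$. Then $\pi(g)$ acts as $g$ on the other non-ideal constituents.

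On $\R Gh=\Hom(H,S)$, the map $\pi$ is an isometry commuting with the right action of $\End(H)$. It is therefore left multiplication by an orthogonal map $u$ of $S$, so that $\pi(g)h=ugh$. Taking $g=1$ gives $u\in\{1,s\}$. It follows that the image of $\pi(g)$ in $\overline G$ is $ug$ or $ugs$.

If $s\in\overline G$ we are done, so assume $s\notin\overline G$. If $u=s$, then $\pi(g)$ must act as $sgs$ for every $g$, and $s$ normalizes $\overline G$. If $u=1$, then $\pi(g)$ acts as $g$, so $\pi(c)e=ce$ for all $c\in\R G$, where $e$ is the identity of $\End(S)$. As $\pi$ is orthogonal, it then fixes $\End(S)$ pointwise. This yields $\End(S)\subseteq C$, contrary to $\nu_1\neq0$.
\end{proof}

\section{A topological obstruction}\label{s:top}

We use two known results.

\begin{enumerate}
\item[(1)] Let $E$ be a real vector bundle over a compact manifold $B$, and let $E_0$ be the complement of the zero section. Suppose that $\Sigma$ is a sphere and that some map $B\times\Sigma\to E_0$ over $B$ is a homotopy equivalence on each fibre. Then the total Stiefel--Whitney class $w(E)$ is $1$. If $E$ is orientable, then also $p_1(E)\equiv0\pmod 3$. The reason is that, by the formulas of Thom and Wu, these classes come from Steenrod operations on the Thom class \cite[\S8 and \S19]{MS}.
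\item[(2)] A finite orthogonal group which acts freely on the unit sphere of $\R^n$, $n\geq2$, is not absolutely irreducible. This is part of Wolf's classification of spherical space forms \cite[Chapter~7, in particular Theorem~7.2.18]{Wolf}.
\end{enumerate}

The way we apply (1) is modelled on the arguments of Stiefel~\cite{St} for division algebras and of Borel and Serre~\cite{BS} for frames on spheres.

\begin{prop}\label{p:top}
Let $S=S_1$ be non-ideal, write $V=S^m\oplus V'$ with $m=m_1$, and let $(y_0,v')$ be a generating point. Then some generating point $(y,v')$ is not a limit of generating points $v$ with $\F(v)=\F(y_0,v')$.
\end{prop}
\begin{proof}
Assume the contrary. Put $\F=\F(y_0,v')$, $n=n_1$, $\K=\K_1$, and
\[ \Sigma=\{p\in\Delta(\F)\mid pv'=0\}. \]
By Lemma~\ref{l:limit}, $p\mapsto py_0$ is a $G$-equivariant homeomorphism from $\Sigma$ onto the boundary of the convex body $P(G,(y_0,v'))\cap S^m$. In particular, $\Sigma$ is a sphere. The same lemma shows that $py\neq0$ for all $p\in\Sigma$ and all generating points $(y,v')$.

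Let $\tau$ be the tautological bundle on $X_1$, and let $E=\Hom(\tau,S)$. As a real bundle, $E$ is the sum of $n$ copies of $\tau$. We obtain a map
\[ X_1\times\Sigma\to E_0,\qquad (Y,p)\mapsto p|_Y. \]
It is a homotopy equivalence on the fibre corresponding to $y_0$. Since $X_1$ is connected, it is one on every fibre. So (1) applies to $E$.

The Grassmannian $X_1$ contains a projective space $\K P^r$ with $r=\max(m,n-m)\geq n/2$, on which $\tau$ is stably isomorphic to the tautological line bundle or to its negative. Write $H^*(\K P^r;\mathbb F_2)=\mathbb F_2[a]/(a^{r+1})$. There $w(\tau)=(1+a)^{\pm1}$, and so
\begin{equation}\label{e:sw}
(1+a)^n=1.
\end{equation}
The largest power of $2$ dividing $n$ must therefore exceed $r$. Hence $n$ is a power of $2$.

Suppose that $\K=\R$. By (2), some $g\in G$ has a fixed space $S^g$ of dimension $k$ with $0<k<n$. The fixed set $\Sigma^g$ is a sphere, and our map restricts to one from $X_1\times\Sigma^g$ to $\Hom(\tau,S^g)_0$. As before, it is a homotopy equivalence on fibres. Thus $(1+a)^k=1$, and by \eqref{e:sw} also $(1+a)^{n-k}=1$. This is impossible, since one of the two exponents lies between $1$ and $r$.

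Suppose that $\K=\HH$, or that $\K=\C$ and $r\geq2$. The class $p_1$ of the tautological line bundle is $\pm2$ or $\pm1$ times a generator of $H^4(\K P^r;\mathbb Z)\cong\mathbb Z$, respectively. So $p_1(E)\equiv0\pmod3$ forces $3\mid n$, a contradiction.

There remains the case $\K=\C$, $n=2$, $m=1$. Now $\Sigma$ is a $3$-sphere and every $p\in\Sigma$ is invertible on $S=\C^2$. Let $\lambda\colon\Sigma\to\C$ be a continuous logarithm of $p\mapsto\det p$. The difference $\lambda(gp)-\lambda(p)$ is a logarithm of $\det g$, so it does not depend on $p$. It defines a homomorphism from $G$ to $(\C,+)$ and hence vanishes. Thus $G$ acts on $S$ through $\mathrm{SU}(2)$, whose commuting algebra is $\HH$. This contradicts $\K=\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
If all constituents are ideal, then $X$ is a point. Otherwise Proposition~\ref{p:top} applies, with $(y_0,v')$ taken from the supposed dense set.
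\end{proof}

\section{Reflections normalizing the group}\label{s:refl}

In this section $G$ has constant type, and $S=S_1$ is a non-ideal constituent of degree at least $3$. We keep the notation of Proposition~\ref{p:walls}.

\begin{lemma}\label{l:box}
There is a non-empty open set $B\subseteq X'$ with the following property. If $U\subseteq X_1$ is open and connected, and $U\times X'$ meets no hypersurface of type \textup{(b)}, then $\F$ is constant on the generic points of $U\times B$.
\end{lemma}
\begin{proof}
Let $B$ be a ball which avoids the finitely many hypersurfaces $Z'$ from (a). The non-generic points of $U\times B$ lie on finitely many closed submanifolds of codimension at least two. So the generic ones form a connected set, and Lemma~\ref{l:local} applies.
\end{proof}

If there were no hypersurface of type (b), we could take $U=X_1$, in contradiction to Proposition~\ref{p:top}. Hence $S$ is absolutely irreducible of dimension $n\geq3$, we have $m\in\{1,n-1\}$, and some reflection of $S$ normalizes $\overline G$.

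Let $W_S$ be the group generated by all such reflections, and let $G_S$ be the image of $G$ in $\GL(S)$. The centralizer of $G_S$ in the orthogonal group is $\{\pm1\}$, so its normalizer is finite. Thus $W_S$ is finite. It is normalized by $G$, and therefore essential. Put
\[ N_S=\overline G\cap W_S. \]
This group is normal in $\overline G$ and in $W_S$, and it acts trivially on the other non-ideal constituents. For every reflection $s\in W_S$ and every $g\in\overline G$ we have
\begin{equation}\label{e:N}
s\cdot gsg^{-1}=(sgs)g^{-1}\in N_S.
\end{equation}
No root line is $G$-invariant, so $N_S\neq1$. Consequently $N_S$ fixes no non-zero vector of $S$.

Write $W_S=U_1\times\dotsb\times U_k$ with irreducible factors acting on $S=T_1\oplus\dotsb\oplus T_k$. The group $G$ permutes the $T_j$ transitively. We use the classification of finite reflection groups~\cite[Chapter~2]{Hu}, and regard $A_3$ as $D_3$. Recall that the normalizer of an essential reflection group in the orthogonal group is its extension by the diagram automorphisms.

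\begin{lemma}\label{l:comm}
If $n\neq4$, then $W_S'\leq N_S$.
\end{lemma}
\begin{proof}
Let $k\geq2$, and let $s,s'$ be reflections in the same factor. By \eqref{e:N}, $s$ is congruent modulo $N_S$ to a reflection in another factor, which commutes with $s'$. So $W_S/N_S$ is abelian.

Let $k=1$. By \eqref{e:N}, $N_S$ contains an element different from $1$ and $-1$, so it is not central in $W_S$. For the types $A_n$ $(n\geq4)$, $H_3$, $E_6$, $E_7$ and $E_8$, the group $W_S'$ is quasisimple, and every non-central normal subgroup contains it.

For the types $B_n$ and $D_n$ with $n\neq4$, the group $G_S$ consists of signed permutation matrices and is transitive on the coordinate axes. By \eqref{e:N} it centralizes $W_S/N_S$. Since $\Sym(n)$ has trivial centre, the image of $N_S$ in $\Sym(n)$ is non-trivial, and so it contains $\Alt(n)$. Taking commutators with even sign changes, we see that $N_S$ contains all even sign changes. Modulo these, $W_S$ is $\Sym(n)$ or $\Sym(n)\times C_2$. Taking commutators once more gives $W_S'\leq N_S$.
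\end{proof}

This completes the proof of Theorem~\ref{t:D}.

\begin{cor}\label{c:simple}
Suppose that $G$ has odd order, or that $G$ is a non-abelian simple group other than an alternating group, $\mathrm{PSp}_4(3)$ or $\mathrm{Sp}_6(2)$. Then $G$ has constant type if and only if all constituents of $V$ are ideal.
\end{cor}
\begin{proof}
If all constituents are ideal, then $X$ is a point. Conversely, let $G$ have constant type and a non-ideal constituent $S$. The groups in question have no irreducible character of degree $2$, so $S$ is absolutely irreducible. This excludes odd order.

If $G$ is simple, then $G=\overline G=N_S$. We have $\dim S\neq4$, since $\Alt(5)$ is the only non-abelian finite simple subgroup of $\mathrm O(4)$. As $G$ is perfect, Lemma~\ref{l:comm} gives $G=W_S'$. The simple groups of this form are exactly those we have excluded.
\end{proof}

\section{Subgroups of reflection groups}\label{s:suff}

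Let $W=\prod_i W_i$ be an essential finite reflection group on $V$, with irreducible factors $W_i$. Let $\chi_i\colon W_i\to\{\pm1\}$ be homomorphisms, possibly trivial, and suppose that
\[ \prod_i\ker\chi_i\leq G\leq W. \]
Then $G$ contains $W'$ and is normal in $W$.

\begin{prop}\label{p:chamber}
The family $\F(v)$ is constant on each open chamber of $W$.
\end{prop}
\begin{proof}
Let $K$ be a closed chamber and $v$ an interior point of $K$. Scale the simple roots so that $s_\alpha x=x-\ip{x}{\alpha}\alpha$. For a reduced word $u=s_{\alpha_1}\dotsm s_{\alpha_r}$ we have
\[ v-uv=\sum_j\ip{v}{\alpha_j}\,s_{\alpha_1}\dotsm s_{\alpha_{j-1}}\alpha_j. \]
The roots on the right are positive. At the first occurrence of a simple root $\alpha$ in the word, the corresponding root contains $\alpha$ with coefficient $1$. Hence for $x\in K$,
\begin{equation}\label{e:cost}
\ip{x}{v-uv}\geq\ip{x}{\alpha}\ip{v}{\alpha}\quad\text{whenever $s_\alpha$ occurs in the word.}
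\end{equation}

Fix $w\in W$. Call a set $J$ of simple roots \emph{admissible} if it contains at most one root from each factor and $s_J=\prod_{\alpha\in J}s_\alpha$ lies in $w^{-1}G$. Its \emph{cost} at $x\in K$ is
\[ \ip{x}{v-s_Jv}=\sum_{\alpha\in J}\ip{x}{\alpha}\ip{v}{\alpha}. \]
Let $u=(u_i)\in w^{-1}G$. For each $i$ with $\chi_i(u_i)=-1$, choose a letter $s_\alpha$ with $\chi_i(s_\alpha)=-1$ from a reduced word for $u_i$. The chosen roots form an admissible set. Applying \eqref{e:cost} in each factor shows that its cost is at most $\ip{x}{v-uv}$. Therefore, if $J$ is admissible of least cost, then $g=ws_J$ maximizes $\ip{wx}{gv}$ over $G$.

For $g\in G$, let $R_g(v)$ be the set of all $wx$, with $w\in W$ and $x\in K$, such that $g=ws_J$ for an admissible $J$ of least cost at $x$. These sets are closed and cover $V$, and $R_g(v)$ lies in the normal cone of $P(G,v)$ at $gv$. The vertices $gv$ are distinct, so an interior point of one of these cones lies in no other. It follows that $R_g(v)$ is the whole normal cone.

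Let $v'$ be another interior point of $K$. For $x\in K$ define $x'\in K$ by
\[ \ip{x'}{\alpha}\ip{v'}{\alpha}=\ip{x}{\alpha}\ip{v}{\alpha}\quad\text{for all simple roots }\alpha. \]
The points $x$ and $x'$ have the same stabilizer in $W$, so $wx\mapsto wx'$ is a well-defined bijection of $V$. It preserves costs, and thus carries $R_g(v)$ onto $R_g(v')$ for every $g$. Hence $\F(v)=\F(v')$.
\end{proof}

\begin{cor}\label{c:suff}
If all $W_i$ have rank at least $3$, then $G$ has constant type.
\end{cor}
\begin{proof}
Let $S_i$ be the span of the roots of $W_i$. If $\ker\chi_i$ were reducible on $S_i\otimes\C$, this space would be a sum $T\oplus sT$ for a reflection $s$. This is possible only in rank $2$. So the $S_i$ are absolutely irreducible $G$-modules. They are pairwise non-isomorphic, since $\ker\chi_i$ acts non-trivially only on $S_i$. In particular, they are non-ideal.

Suppose that a generic point $v$ is fixed by a reflection $s\in W_i$. Then $g\mapsto sgs$ is a linear symmetry of $v$, and hence a generic symmetry. By Lemma~\ref{l:algebra}(iii), $s$ commutes with $G$ on $S_i$, which is impossible. Thus all generic points lie in open chambers. The chambers are permuted transitively by $W$, and $P(G,wv)=wP(G,v)$ for $w\in W$. Now apply Proposition~\ref{p:chamber}.
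\end{proof}

\section{Groups without ideal constituents}\label{s:class}

Assume that $G$ has constant type, and that $V$ has no ideal constituent and none of dimension $2$ or $4$. Then $G=\overline G$, and Section~\ref{s:refl} applies to every constituent. Fix one of them, say $S=S_1$, and keep the notation of that section. Roots and mirrors will be those of $W_S$.

Call a non-zero vector $\xi\in S$ \textbf{isolated} if the fixed space in $S$ of its stabilizer $G_\xi$ is $\R\xi$. The orbit polytope of an isolated vector is subject to a strong restriction.

\begin{lemma}\label{l:key}
Let $\xi$ be isolated, and let $Q=P(G,\xi)\subseteq S$.
\begin{enumerate}
\item[(i)] If $m=1$, then $G\xi\subseteq W_S\xi$.
\item[(ii)] If $m=n-1$, then every facet normal of $Q$ is parallel to a root.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be a generating point, and let $Y=Y_1\subseteq S$ be the associated subspace. By averaging, the non-empty members of $\F(v)$ that are invariant under left multiplication by $G_\xi$ are those exposed by $G_\xi$-fixed vectors $x\in V$.

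For every other constituent $S_j$, the group $G_\xi$ contains $N_{S_j}$. So such an $x$ has no component in $S_j^{m_j}$, and its components in the copies of $S$ are multiples of $\xi$. The resulting functions $g\mapsto\ip{x}{gv}$ are exactly the functions $g\mapsto\ip{g^{-1}\xi}{z}$ with $z\in Y$. Hence $\F(v)$ determines the set
\[ \mathcal E(Y)=\{\text{faces of $Q$ exposed by vectors in $Y$}\}. \]
Let $y_0\in S$ lie on no mirror. By Lemma~\ref{l:box}, $\mathcal E(Y)$ is constant as the line $\ell$ ranges over a dense subset of a neighbourhood of $\R y_0$.

(i) Let $[u,u']$ be an edge of $Q$, and suppose that $(u-u')^\perp$ is not a mirror. Choose $y_0$ on no mirror and in the relative interior of the normal cone of this edge. Note that $\ip{u}{y_0}>0$. Let $y$ be close to $y_0$. If $\ip{u-u'}{y}>0$, then $y$ exposes the vertex $u$. If $\ip{u-u'}{y}<0$, then neither $y$ nor $-y$ does. This contradicts the constancy of $\mathcal E(\R y)$.

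So every edge is parallel to a root. Its end points have equal length, so they are interchanged by the corresponding reflection. The claim follows because the graph of $Q$ is connected.

(ii) Let $z$ be the outer normal of a facet and $z'$ that of an adjacent facet. Suppose that $z^\perp$ is not a mirror. Choose $y_0\in z^\perp$ on no mirror and not orthogonal to $z'$. For $y$ close to $y_0$, the common ridge of the two facets lies in $\mathcal E(y^\perp)$ if and only if $\ip{z}{y}\ip{z'}{y}<0$. This condition changes as $y$ crosses $z^\perp$, a contradiction.
\end{proof}

\begin{lemma}\label{l:irr}
The reflection group $W_S$ is irreducible.
\end{lemma}
\begin{proof}
Suppose that $k\geq2$. Let $\xi\in T_1$ span an extreme ray of a chamber of $U_1$. We claim that $\xi$ is isolated. Let $x\in S$ be fixed by $G_\xi$. By \eqref{e:N}, for each reflection $s\in U_j$ and each $l\neq j$ there is a reflection $t\in U_l$ with $st\in G$. A vector fixed by $st$ is fixed by $s$.

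Apply this to the reflections $s\in U_1$ that fix $\xi$. It shows that the $T_1$-component of $x$ lies in $\R\xi$. If $k\geq3$, apply it with $j,l\neq1$ to see that the other components vanish. If $k=2$, then $U_2$ has rank at least $2$. So $U_2'\leq G_\xi$ fixes no non-zero vector of $T_2$, and again $x\in\R\xi$.

If $m=1$, Lemma~\ref{l:key} gives $G\xi\subseteq T_1$, contrary to the irreducibility of $S$. If $m=n-1$, it shows that a facet normal of $Q$ lies in some $T_j$. Since $G\xi\subseteq T_1\cup\dotsb\cup T_k$, the whole facet then lies in $T_j$. But a facet spans $S$.
\end{proof}

\begin{lemma}\label{l:mult}
We have $m=1$ and $G_S\leq W_S$.
\end{lemma}
\begin{proof}
Recall that $W_S'\leq G$. To exclude $m=n-1$, we exhibit in each case an isolated vector $\xi$ for which $Q$ has a facet normal not parallel to a root.

For the types $B_n$ and $D_n$, take $\xi=e_1$. It is isolated because $G$ contains the even sign changes. Then $Q$ is the cross polytope, with facet normal $(1,\dotsc,1)$.

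For type $A_n$ with $n\geq5$, take $\xi=(n,-1,\dotsc,-1)\in\R^{n+1}$. It is isolated because $G$ contains $\Alt(n+1)$. Here $G_S\leq\pm W_S$, so $Q$ is a simplex or the convex hull of a simplex and its negative. In the first case the facet normals have no zero coordinate. In the second they are, up to scaling, the vertices of $\{z\in[-1,1]^{n+1}\mid\sum z_i=0\}$, and have at most one zero coordinate.

For the types $H_3$, $E_6$, $E_7$ and $E_8$, let $\xi$ be a root. Its stabilizer in $W_S$ is a reflection group of rank $n-1\geq2$. The rotation subgroup of this stabilizer lies in $W_S'$ and fixes no non-zero vector of $\xi^\perp$, so $\xi$ is isolated. The orbit $G\xi$ is the set of all roots. A root exposes a single vertex of $Q$, so it is not a facet normal.

Thus $m=1$. If $G_S\not\leq W_S$, then $G_S$ contains an element $wa$, where $w\in W_S$ and $a$ is a non-trivial diagram automorphism. The type is then $A_n$, $D_n$ or $E_6$. In each case $a$ moves an end node whose removal leaves a connected diagram of rank at least $2$. The corresponding fundamental weight $\xi$ is isolated, since the commutator subgroup of its stabilizer in $W_S$ fixes no non-zero vector of $\xi^\perp$. But $\xi$ and $a\xi$ are distinct points of a closed chamber, so $wa\xi\notin W_S\xi$. This contradicts Lemma~\ref{l:key}(i).
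\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:E}]
Let $W$ be the product of the groups $W_S$ over all constituents $S$. The first part follows from Lemmas~\ref{l:comm}, \ref{l:irr} and~\ref{l:mult}. The converse is Corollary~\ref{c:suff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
For $d\leq2$, every finite group has index at most two in a reflection group. Its generic orbit polytopes are segments or polygons with $|G|$ vertices. So let $d\geq3$. The ``if'' part is then Corollary~\ref{c:suff}.

Conversely, let $G$ have constant type. If the simple module $V$ were ideal, we would have $n_1=1$ and $d\in\{1,2,4\}$. Hence Theorem~\ref{t:E} gives $W'\leq G\leq W$ with $W$ irreducible of rank $d\neq4$. We have $|W:W'|=2$ unless $W$ has type $B_d$. In that case $|W:W'|=4$, and $W'$ has index two in the reflection group of type $D_d$.
\end{proof}

\section{Primitive permutation groups}\label{s:perm}

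The dihedral groups have constituents of degree $2$ and need a separate argument.

\begin{lemma}\label{l:dihedral}
For a prime $p\geq5$, the dihedral group of order $2p$, acting on $p$ points, does not have constant type.
\end{lemma}
\begin{proof}
Let $G$ consist of the maps $j\mapsto\pm j+b$ on $\mathbb Z/p$. After a translation, we may work with vectors of coordinate sum $1$. Consider $v=e_0+w$, where $w(-j)=-w(j)$. The Fourier coefficients of $v$ are $1+it_k$, where
\[ t_k=\sum_jw(j)\sin(2\pi jk/p),\qquad 1\leq k\leq(p-1)/2. \]
The $t_k$ are the coordinates of the chart of Section~\ref{s:nongeneric} around $e_0$. By Lemma~\ref{l:algebra}, the non-generic points near $t=0$ lie in finitely many proper subspaces that are closed under coordinatewise triple products.

The hyperplane $w(1)=0$ has the equation $\sum_k\sigma_kt_k=0$ with $\sigma_k=\sin(2\pi k/p)$. It contains $(\sigma_2,-\sigma_1,0,\dotsc,0)$ but not the cube of this vector, because $\sigma_1^2\neq\sigma_2^2$. So it is not one of these subspaces. Choose a ball $B$, centred on this hyperplane, which avoids all these subspaces and the hyperplanes $w(j)=0$ for $j\neq0,\pm1$. For small $\eps_0$, the points $e_0+\eps w$ with $w\in B$ and $0<\eps<\eps_0$ form a connected set of generic points.

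Fix $w\in B$ with $w(1)\neq0$. For each $j\neq0$ there are two elements $g_j,g_j'\in G$ sending $0$ to $j$, and $g_j'w=-g_jw$. For either choice of labels at each $j$, the $p-1$ points $g_jv=e_j+\eps g_jw$, where now $v=e_0+\eps w$, are linearly independent for small $\eps$. Let $\lambda$ be the linear form vanishing on them with $\lambda(e_0)=1$. It is positive on the two vertices near $e_0$, and
\[ \lambda(g_j'v)=-2\eps\,(g_jw)(0)+O(\eps^2). \]
So for small $\eps$, the set $\{g_j\mid j\neq0\}$ belongs to $\F(v)$ if and only if $(g_jw)(0)<0$ for all $j$. As $(g_1w)(0)=\pm w(1)$, this condition selects different sets for the two signs of $w(1)$. Thus $\F$ is not constant on our connected set, and Lemma~\ref{l:local} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
The symmetric and alternating groups have constant type by the ``if'' part of Theorem~\ref{t:A}, which was proved in all dimensions. For a regular group all constituents are ideal.

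Conversely, let $G\leq\Sym(\Omega)$ be primitive of constant type and not cyclic of prime order. Then a point stabilizer $G_0$ is non-trivial, and the centre of $G$ is trivial. Non-trivial normal subgroups are transitive, so every constituent $S$ is faithful. Its multiplicity is the dimension of the fixed space of $G_0$ over the commuting algebra. Hence $S$ is non-ideal.

Suppose that some constituent has degree $2$. Then $G$ embeds in $\mathrm U(2)$, and, having trivial centre, in $\mathrm{PU}(2)\cong\mathrm{SO}(3)$. The groups $\Alt(4)$, $\Sym(4)$ and $\Alt(5)$ have no faithful irreducible character of degree $2$. So $G$ is dihedral, and $|\Omega|$ is an odd prime. By Lemma~\ref{l:dihedral}, $G=\Sym(3)$.

Otherwise Section~\ref{s:refl} applies to every constituent $S$. The non-trivial group $N_S$ acts trivially on all other constituents, so there are no others. Thus $V=S^m$ with $S$ absolutely irreducible of dimension $n\geq3$.

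If $n\neq4$, Theorem~\ref{t:E} gives $V=S$ and $W'\leq G$ for an irreducible reflection group $W$ of rank at least $3$. So $G$ contains a product of two reflections of order $3$. Its fixed space has codimension $2$, so it is a $3$-cycle. By Jordan's theorem \cite[Theorem~3.3A]{DM}, $G$ contains $\Alt(\Omega)$.

Let $n=4$. If $m=3$, then $|\Omega|=13$ and $G_0$ fixes a hyperplane of $S$ pointwise. Then $|G|=26$, which is not divisible by the character degree $4$. So $m=1$, and $G$ is doubly transitive on five points. It remains to exclude the Frobenius group of order $20$. A reflection $s$ normalizing this group also normalizes its subgroup $\langle c\rangle$ of order $5$. The element $s\cdot csc^{-1}\in\langle c\rangle$ has a non-zero fixed vector, so it is trivial. Then $c$ preserves the root line of $s$, although $c$ has no real eigenvalue on $S$. This contradiction completes the proof.
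\end{proof}

\section{Open questions}

\begin{question}
Which irreducible subgroups of $\GL(4,\R)$ have constant type?
\end{question}
Two difficulties are special to this dimension. Some reflection groups of rank $4$ have additional normal subgroups, so the proof of Lemma~\ref{l:comm} does not apply. Also, for subgroups of $\mathrm U(2)$ the space $X$ can be a $2$-sphere, and Proposition~\ref{p:walls} does not exclude circles of non-generic points.

\begin{question}
Suppose that the non-ideal constituents of $V$ are as in Theorem~\ref{t:D}. Which sets of ideal constituents are compatible with constant type?
\end{question}
The proof of Lemma~\ref{l:key} needs subgroups that act trivially on one constituent and without fixed vectors on another. We have no such subgroups for ideal constituents. A smaller gap is the case of factors of type $B_n$ in Theorem~\ref{t:E}.

\begin{question}
Do Theorems~\ref{t:A} and~\ref{t:B} remain true if one only requires the orbit polytopes to be combinatorially equivalent for all $v$ in some non-empty Zariski open set?
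\end{question}
For the groups that these theorems exclude, our arguments show that $\F(v)$ changes at some generic point. One would have to show in addition that the face lattices in the open regions between the walls are not all abstractly isomorphic.

\end{document}
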